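\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\io}{\int_\Omega}
\newcommand{\tm}{T_{max}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\qed}{\hfill$\square$\par\medskip}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1.}}
\newcommand{\step}[1]{\smallskip\noindent{\it #1.}}

\begin{document}
\title{The critical exponent for finite-time blowup from a prescribed signal in a supercritical quasilinear parabolic-parabolic Keller-Segel system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The parabolic-parabolic Keller-Segel system with diffusivity $(1+u)^{m-1}$, $1<m<2-\frac2n$, has radial solutions of arbitrarily small mass that blow up in finite time. The known examples start from a signal which is already concentrated. We determine when the cells can bring about blowup by themselves. In any smoothly bounded domain and for any prescribed initial signal, zero included, finite-time blowup occurs at every mass if $m<2-\sqrt{2/n}$. If $m\ge2-\sqrt{2/n}$, all solutions of sufficiently small mass are global and bounded, however concentrated the initial density is. This follows from an identification of the critical Lebesgue space for the initial density, which also covers nonlinear sensitivities. That space is strictly larger than the one predicted by scaling. Moreover, if the signal may be chosen freely, we obtain finite-time blowup at every mass and in every smoothly bounded domain for all $1<m<2-\frac2n$.
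\end{abstract}

\section{Introduction}
This paper concerns the quasilinear Keller-Segel system
\begin{equation}\label{0}
\left\{\begin{array}{ll}
u_t=\nabla\cdot(\phi(u)\nabla u)-\nabla\cdot(\psi(u)\nabla v), & x\in\Omega,\ t>0,\\[1mm]
v_t=\Delta v-v+u, & x\in\Omega,\ t>0,\\[1mm]
\frac{\partial u}{\partial\nu}=\frac{\partial v}{\partial\nu}=0, & x\in\partial\Omega,\ t>0,\\[1mm]
u(x,0)=u_0(x),\quad v(x,0)=v_0(x), & x\in\Omega,
\end{array}\right.
\end{equation}
in a smoothly bounded domain $\Omega\subset\R^n$, $n\ge3$. The data $u_0\not\equiv0$ and $v_0$ are nonnegative and belong to $W^{1,\infty}(\Omega)$. No symmetry or convexity is required. Throughout we assume that
\begin{equation}\label{H}
\phi(s)=(1+s)^{m-1},\quad \psi(s)=s(1+s)^{q-1},\quad m>1,\quad \frac2n<\alpha:=q-m+1<1 .
\end{equation}
For the blowup results we also need
\begin{equation}\label{H2}
2q\ge m .
\end{equation}
This follows from \eqref{H} if $n\le4$, and also if the sensitivity does not decay, that is, if $q\ge1$. The results are expressed through the number
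\begin{equation}\label{sc}
s_c:=\frac n2\,\alpha\,(2-m).
\end{equation}

The model goes back to \cite{KS}. It describes cells of density $u$ which are attracted by a signal $v$ that they secrete, and a basic question is how many cells are needed for a collapse. The known answer depends on $\alpha$. For $\alpha<\frac2n$ all solutions are bounded \cite{TW,ISY}. Critical masses have been found on the line $\alpha=\frac2n$, see \cite{NSY,BL,LM}. For $\alpha>\frac2n$ there are unbounded radial solutions of every mass \cite{W10}. Winkler \cite{W13} proved that such solutions can blow up in finite time when $m=q=1$ and $n\ge3$. Cie\'slak and Stinner \cite{CS1,CS2,CS3} extended this to $n\ge2$ and all supercritical exponents with $\max\{m,q\}\ge1$, and Cao and Fuest \cite{CF} to further exponents; see also \cite{LZ}. Accordingly, the supercritical range is usually described as one in which the mass plays no role.

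These finite-time blowup results need radial symmetry, and they need a very negative value of the Liapunov functional. Since that functional is bounded below by $-\|v\|_{L^\infty}\io u$, a small population has to be placed in a large signal which it has not produced. Whether a small population can collapse from, say, $v_0=0$ is left open. In the parabolic-elliptic simplification the question does not arise, and concentration of $u_0$ suffices for blowup \cite{WD}. In the opposite direction, to our knowledge all smallness conditions which ensure global existence in the supercritical range involve a norm of $u_0$ at least as strong as that of the scaling-critical space $L^{n\alpha/2}$, see \cite{SK,IY,Cao,WLC}. For the semilinear system, a slow signal is known to enlarge the admissible size of the data \cite{BBB}.

We show that for $m>1$ the delay in producing the signal changes the critical space itself: the exponent $\frac n2\alpha$ has to be replaced by $\max\{1,s_c\}$. As a consequence, the curve $s_c=1$ divides the supercritical range into two parts, and in one of them collapse requires a minimal number of cells.

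We write $\|\cdot\|_s$ for the norm of $L^s$. Problem \eqref{0} has a unique maximal classical solution on an interval $[0,\tm)$, see \cite{Am}. It is positive for $t>0$, it conserves $\io u$, and $u$ is unbounded if $\tm<\infty$. Moreover, if $u$ stays bounded in every $L^s(\Omega)$, $s<\infty$, as $t\to\tm$, then $\tm=\infty$ and $u$ is bounded. Indeed, $\nabla v$ is then bounded, and the Moser iteration of \cite[Lemma A.1]{TW} applies.

The first theorem gives blowup for a prescribed signal.

\begin{theo}\label{T1}
Assume \eqref{H}, \eqref{H2} and $s_c\ge1$. Let $A>0$ and $x_*\in\Omega$. Then there are a nonnegative, compactly supported Lipschitz function $w_0$ and $\eps_0>0$ with the following property. If $\eps\in(0,\eps_0)$, if $\bar u,v_0\in W^{1,\infty}(\Omega)$ are nonnegative with $\|\bar u\|_\infty+\|v_0\|_{W^{1,\infty}}\le A$, and if
\begin{equation}\label{seed}
u_0(x)=\bar u(x)+\eps^{-n/s_c}\,w_0\Big(\frac{x-x_*}{\eps}\Big),
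\end{equation}
then the solution of \eqref{0} blows up at a time $\tm\le3\eps^2$.

In particular, let $s_c>1$ and let $v_0$ be fixed. Then the densities $u_0$ leading to finite-time blowup occur at every positive mass, and they are dense among the nonnegative functions in $L^s(\Omega)$ for $1\le s<s_c$.
\end{theo}

The second theorem shows that the exponent $s_c$ is optimal.

\begin{theo}\label{T2}
Assume \eqref{H}. For every $A>0$ there is $\delta>0$ such that the solution of \eqref{0} is global and bounded whenever
\[
\|u_0\|_{\max\{1,s_c\}}\le\delta\qquad\mbox{and}\qquad\|v_0\|_{W^{1,\infty}}\le A .
\]
If $s_c\le1$, the second condition can be weakened to $\|v_0\|_\infty\le A$.
\end{theo}

For $\psi(u)=u$ we have $s_c=\frac n2(2-m)^2$, and the two theorems combine as follows.

\begin{cor}\label{C}
Let $\psi(s)=s$ and $1<m<2-\frac2n$, and fix any initial signal $v_0$.
\begin{itemize}
\item[(i)] If $m<2-\sqrt{2/n}$, then for every $M>0$ some $u_0$ of mass $M$ leads to finite-time blowup.
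\item[(ii)] If $m\ge2-\sqrt{2/n}$, then there is $M_0>0$ such that every $u_0$ of mass at most $M_0$ leads to a global bounded solution.
\end{itemize}
\end{cor}

Thus in dimension three the range $1<m<\frac43$ splits at $m=2-\sqrt{2/3}\approx1.18$. The next theorem shows that the bound on $v_0$ in Theorem~\ref{T2} cannot be dropped in any domain. In the range considered here, it removes radial symmetry from the existence of blowup solutions in \cite{CS1,CS3}.

\begin{theo}\label{T3}
Assume \eqref{H} and \eqref{H2}. For every $M>0$ there are data $(u_0,v_0)$ with $\io u_0=M$ such that the solution of \eqref{0} blows up in finite time.
\end{theo}

\begin{rem}
Assume \eqref{H2} and $s_c\le1$, and let $M_*(A)$ be the infimum of the masses of unbounded solutions with $\|v_0\|_\infty\le A$. Then $M_*(A)>0$ for all $A\ge0$, and $M_*(A)\to0$ as $A\to\infty$. On the curve $s_c=1$, Theorem~\ref{T1} shows that $M_*(0)$ is finite. We do not prove this for $s_c<1$. The cases $m\le1$ and $\alpha\ge1$ are not treated.
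\end{rem}

\section{Strategy of the proof of finite-time blowup}\label{S2}
The Liapunov functional is not used. The mechanism has two stages. A cloud of cells of radius $\eps$ and density $u\gg1$ disperses by nonlinear diffusion within a time of order $\eps^2u^{1-m}$. This is too short for the signal to diffuse, so a deposit of signal of height $\eps^2u^{2-m}$ is left behind. A tiny fraction of the cells remains trapped in the deposit, in local equilibrium with it. There $u\approx c_*v^p$, where
\[
p:=\frac1{1-\alpha},\qquad c_*:=p^{-p}.
\]
Hence $v$ approximately solves $v_t=\Delta v+c_*v^p$, and it blows up if the deposit is much higher than $\eps^{-2/(p-1)}$. For $u=\eps^{-n/s}$ the two heights agree exactly when $s=s_c$.

We need some notation. Put
\[
r_c:=\frac{n(p-1)}2,\quad \bar m:=\min\Big\{m,2-\frac2{n\alpha}\Big\},\quad a:=\frac n2\alpha(2-\bar m)=\max\{1,s_c\},\quad d:=\bar m-1+\frac{2a}n .
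\]
Then $p\alpha=p-1$, $r_c>p$, $1<\bar m<2$, $a<\frac n2\alpha$, $\alpha<d<1$ and $a=r_c(1-d)$. We fix $r$ with
\begin{equation}\label{r}
0<r-r_c<\min\Big\{\frac{\alpha(r_c-1)}{1+\alpha},\frac{p-1}2\Big\}
\end{equation}
and set $s_1:=\max\{r,2n\}$ and
\[
\gamma:=\frac1{p-1}-\frac n{2r}\in\Big(0,\frac1p\Big),\qquad \vartheta:=\frac{r-a}{rd}>1,\qquad l:=\max\{r,p(a+\alpha)\}<r_c+p-1 .
\]
Constants may always depend on $\Omega,m,q,r$. We freely use the Gaussian bounds for the Neumann heat kernel and its derivatives, and the resulting estimates for $e^{t\Delta}$.

The excess of cells over the local equilibrium is measured by
\[
\mu:=g(u)-v,\qquad \rho:=\mu_+^p,\qquad\mbox{where } g(s):=\int_1^s\frac\phi\psi .
\]
The inverse $f:=g^{-1}$ satisfies $f(z)\asymp(1+z)^p$ and $f'(z)\asymp(1+z)^{p-1}$ for $z\ge0$. Hence
\begin{equation}\label{split}
u\le C_0(v^p+1+\rho)\qquad\mbox{and}\qquad\rho\le C_0u .
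\end{equation}
The first two lemmata say that $\rho$ decays like a solution of the porous medium equation. All lemmata of this section are proved in Section~\ref{S3}.

\begin{lem}\label{La}
There is $C_1>0$ such that for all $A,L>0$ one can find $\eta_1>0$ with the following property. Let $\|u_0\|_a\le L$ and $T<\tm$. If $a>1$, assume also that $\|v_0\|_{W^{1,\infty}}\le A$ and $\int_0^T\io(1+v)^l\le\eta_1$. Then $\|\rho(t)\|_a\le C_1L$ for $t\le T$.
\end{lem}

\begin{lem}\label{Ls}
There are $\kappa,\kappa',C>0$ with the following property. Let $\Lambda>0$, $N\ge1$ and $0<\tau<t<\tm$, and suppose that on $(t-\tau,t)$
\begin{equation}\label{hyp}
\|\rho\|_a\le\Lambda,\qquad\|v\|_r\le N\tau^{-\gamma},\qquad\|v\|_\infty\le N\tau^{-\frac1{p-1}} .
\end{equation}
Then
\begin{align}
\|1+\rho(t)\|_r&\le C\Lambda^{\kappa'}\tau^{-\vartheta}&&\mbox{if }\tau\le\bar\tau(\Lambda,N),\label{sa}\\
\|1+\rho(t)\|_s&\le C(s,\Lambda)N^{2p}\,\tau^{\frac n{2s}-\frac1\alpha+\kappa}&&\mbox{if }\tau\le\bar\tau(\Lambda),\ r\le s<\infty.\label{sb}
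\end{align}
\end{lem}

For blowup we must also exclude a deficit of cells. Here a slightly different variable is appropriate, because it eliminates $\Delta v$. Let
\[
y:=\Gamma(u)-v,\qquad\mbox{where }\Gamma(s):=\int_0^s\frac{\phi-1}\psi ,
\]
and let $F$ be the inverse of $\Gamma$, extended by zero to negative arguments. For $z\ge0$ and some $\beta_1\in(0,1)$ we have
\begin{equation}\label{asy}
|f(z)-c_*z^p|+|F(z)-c_*z^p|\le C(1+z)^{p-\beta_1},\quad F(z)\ge cz^p,\quad F'(z)\le C(1+z)^{p-1}.
\end{equation}
For $k>0$ we measure the deficit by
\[
H_k:=\frac1k\int_k^{2k}\big(F(v-z)-u\big)_+\,dz ,
\]
which vanishes where $y\ge-k$. This is an entropy built from states of zero flux, in the spirit of \cite{AP}.

\begin{lem}\label{Lh}
Assume \eqref{H2}. For all $k\ge1$,
\begin{equation}\label{hole}
\frac d{dt}\io H_k+\frac1k\int_{\{-2k<y<-k\}}\psi(u)|\nabla y|^2\le C\int_{\{v>k\}}v^{2p-1}.
\end{equation}
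Moreover, at any point where $y(\cdot,t)$ attains a positive maximum over $\bar\Omega$,
\begin{equation}\label{max}
y_t\le C\frac{|\nabla v|^2}y+v .
\end{equation}
\end{lem}

Next we need a form of the stable blowup of the semilinear heat equation which tolerates errors that are merely small in $L^\infty$. The profile, its stability and the use of a cubic weight are known from \cite{BK,MZ}. We prove a one-step version. Let
\[
\Phi(z):=\big((p-1)c_*z\big)^{-\frac1{p-1}},\qquad\bar Q(\xi):=c_0\min\{|\xi|^2,1\},\qquad\omega_b(\xi):=(|\xi|^2+b)^{3/2},
\]
where $c_0\in(0,\frac14]$. Given a symmetric matrix $S$, we say that a function $w$ has \emph{shape} $(S,b,\delta)$ if on its domain
\[
|w-\Phi(1+\xi\cdot S\xi)|\le\delta\omega_b\qquad\mbox{and}\qquad w\le\Phi(1+\bar Q)+b .
\]

\begin{lem}\label{Lstep}
Fix $c_0$ and $\delta_*\ge1$. For every sufficiently small $h\in(0,\frac18)$ there are $\bar b,C_h>0$ with the following property. Let $b\le\bar b$, $b^{3/4}\le\delta\le2\delta_*$ and $|S-I|\le\frac12$ in the operator norm. Let $\hat v\ge0$ solve the Neumann problem for $\hat v_\sigma=b\Delta\hat v+c_*\hat v^p$ in a smoothly bounded domain containing $\bar B_{1/b}$, with continuous data of shape $(S,b,\delta)$. Then $\hat v$ exists for $0\le\sigma\le1-h$, and there
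\begin{equation}\label{st1}
\hat v\le\tfrac32\Phi(h),\qquad\mbox{and}\qquad\hat v\le\tfrac32\Phi(c_0)\quad\mbox{if }|\xi|\ge1 .
\end{equation}
Moreover, put $c_h:=\frac4\alpha\ln\frac1h$ and $b':=b/(1+c_hb)$. There are $h'\in[\frac h2,2h]$, a point $\xi_*$ with $|\xi_*|\le\sqrt b$ and a symmetric matrix $S'$ with
\begin{equation}\label{st2}
|S'-I|\le(1-\tfrac12c_hb)|S-I|+C_h\delta\sqrt b
\end{equation}
such that, whenever $|w-\hat v(\cdot,1-h)|\le b^{5/2}$, the function
\[
\xi'\mapsto(h')^{\frac1{p-1}}\,w\big(\xi_*+\sqrt{h'b/b'}\,\xi'\big)
\]
has shape $(S',b',\frac\delta2)$.
\end{lem}

We now pass to the variables in which the blowup takes a time of order one. Fix $x_*\in\Omega$ and let $U$ be large. We replace $(x,t)$ by $(U^{\alpha/2}(x-x_*),U^\alpha t)$, divide $u$ by $U$, and divide $v$, $\mu$, $y$ and the levels $k$ by $U^{1/p}$. The functions $f$, $F$, $\Gamma$ and $H_k$ are rescaled accordingly. We keep all these names, write $\varrho$ for $(1+\rho)/U$, and denote the new domain by $\Omega_U$. With $\phi_U(s):=(U^{-1}+s)^{m-1}$ and $\psi_U(s):=s(U^{-1}+s)^{q-1}$ we get
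\begin{equation}\label{res}
u_t=U^{m-1}\nabla\cdot\big(\phi_U(u)\nabla u-\psi_U(u)\nabla v\big),\quad v_t=\Delta v-U^{-\alpha}v+u,\quad u\le C_0(v^p+\varrho).
\end{equation}
We only consider $t\le3$. Then the heat kernel bounds are uniform in $U$. Put
\[
K:=U^{(\bar m-1)/(2-\bar m)} .
\]
For large $U$, Lemmata \ref{La}--\ref{Lh} take the following form.
\begin{itemize}
\item The integral $\iint v^l$ in the original variables is $U^{(l-r_c-p+1)/p}$ times the new one. Hence the smallness condition of Lemma~\ref{La} holds as soon as the new integral is bounded. The conclusion gives $\|\varrho\|_a\le CK$.
\item The conditions on $v$ in \eqref{hyp} keep their form, and the restrictions on $\tau$ hold automatically. Estimate \eqref{sa} becomes $\|\varrho(t)\|_r\le C\Lambda^{\kappa'}K(K\tau)^{-\vartheta}$. Estimate \eqref{sb} holds for $\varrho$ with an extra factor $U^{-\alpha\kappa}$.
\item In \eqref{hole}, which now holds for $k\ge U^{-1/p}$, the function $\psi$ is replaced by $U^{m-1}\psi_U$. Inequality \eqref{max} and the estimates \eqref{asy} remain valid, and the first of the latter gains a factor $U^{-\beta_1/p}$.
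\end{itemize}

Let $V_*\ge0$ be a Lipschitz function on $\R^n$ such that, for some $\delta_*\ge1$ and $c_0\in(0,\frac14]$,
\begin{equation}\label{V}
|V_*(\xi)-\Phi(1+|\xi|^2)|\le\delta_*|\xi|^3,\qquad V_*\le\Phi(1+\bar Q),\qquad V_*(\xi)\le\delta_*|\xi|^{-\frac2{p-1}} .
\end{equation}
The following blowup criterion is the core of the proof. Condition (W3) prescribes the peak of the signal. Condition (W4) provides a wide and low shoulder, whose trapped cells feed the peak.

\begin{lem}\label{Lb}
Assume \eqref{H2} and \eqref{V}. There is $b_0\in(0,1)$ such that the following holds for $V(x):=V_*(\sqrt{b_0}\,x)$. For every $N\ge1$ there are $\eta>0$ and $R_0\ge1$ such that for $R\ge R_0$, $t_0\in(0,1)$ and $U\ge U_0(N,R,t_0)$, no rescaled solution existing on $[0,3]$ satisfies all of the following conditions.
\begin{itemize}
\item[(W1)] In the original variables, $\|u_0\|_a\le N$, $y(\cdot,0)\ge-N$ and, if $a>1$, $\|v_0\|_{W^{1,\infty}}\le N$.
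\item[(W2)] $\|v(t)\|_r\le N$ and $\|v(t)\|_\infty\le Nt^{-1/(p-1)}$ for $0<t\le t_0$.
\item[(W3)] $\|v(t_0)-V\|_\infty\le\eta$.
\item[(W4)] $v(\cdot,t_0)\ge N^{-1}R^{-2/(p-1)}$ in $B_{2R}$.
\end{itemize}
\end{lem}

The last two lemmata describe the first stage. Both refer to rescaled solutions existing on $[0,3]$.

\begin{lem}\label{Li}
For every $A_1$ there are $N\ge A_1$ and $\bar t\in(0,1)$ with the following property. Suppose that (W1) holds with $A_1$ in place of $N$, that $\|v(0)\|_r\le A_1$, and that $u\le A_1K$ for $t\le1/K$. If $U$ is large, then (W2) holds with $t_0=\bar t$, and for $0<t\le\bar t$
\begin{equation}\label{tail}
\|\varrho(t)\|_r\le NK(1+Kt)^{-\vartheta},\qquad\|\varrho(t)\|_{s_1}\le t^{\frac n{2s_1}-\frac1\alpha}.
\end{equation}
\end{lem}

Suppose now that $s_c\ge1$, so that $\bar m=m<2$ and $a=s_c$. Put $k_m:=n(m-1)+2$. Then $n-k_m\ge\frac2{p-1}$. The equation $w_\theta=\nabla\cdot(w^{m-1}\nabla w)$ has the Barenblatt solutions
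\[
\B(x,\theta)=h_0\,\ell^{-n}\Big(1-\frac{|x|^2}{r_0^2\ell^2}\Big)_+^{\frac1{m-1}},\qquad\ell^{k_m}=1+\frac{2k_mh_0^{m-1}}{(m-1)r_0^2}\,\theta ,
\]
with arbitrary $h_0,r_0>0$. Their deposits are
\[
\int_0^\infty\B(x,\theta)\,d\theta=\frac{m-1}2\,r_0^2h_0^{2-m}\int_1^\infty\ell^{k_m-n-1}\Big(1-\frac{|x|^2}{r_0^2\ell^2}\Big)_+^{\frac1{m-1}}d\ell .
\]
This function is positive, Lipschitz and strictly decreasing in $|x|$. It is smooth near its nondegenerate maximum, and it is a multiple of $|x|^{k_m-n}$ for $|x|\ge r_0$. Its height and width can be prescribed freely. We can therefore choose a deposit $V_*$ satisfying \eqref{V}. We then take $b_0$ from Lemma~\ref{Lb} and let $\B$ be the solution with deposit $V$. For $R\ge1$, let $\B_R$ arise from $\B$ on replacing $(h_0,r_0)$ by $(R^{-n/a}h_0,Rr_0)$. It has the same initial $L^a$ norm, and its deposit is $R^{-2/(p-1)}V(x/R)$. We set
\[
w_0:=\B(\cdot,0)+\B_R(\cdot,0),\qquad U:=\eps^{-2/\alpha}.
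\]
In the new variables, \eqref{seed} reads $u(\cdot,0)=Kw_0+O(U^{-1})$. Let
\[
\|w\|_{ul}:=\sup_x\|w\|_{L^r(B_1(x)\cap\Omega_U)} .
\]

\begin{lem}\label{Lp}
Consider the data of Theorem~\ref{T1} with this $w_0$, and fix $\theta_1\ge1$. If $U$ is large, then $u\le2(\|w_0\|_\infty+1)K$ for $t\le\theta_1/K$. Moreover, uniformly in $\bar u$ and $v_0$:
\begin{itemize}
\item[(i)] $\|v(\theta_1/K)-\int_0^{\theta_1}\B\,d\theta\|_{ul}\to0$ as $R,U\to\infty$.
\item[(ii)] For fixed $R$ and $U\to\infty$, $v(\theta_1/K)$ converges in $L^r_{loc}(\R^n)$ to a function which is at least $\int_0^{\theta_1}\B_R\,d\theta$.
\end{itemize}
\end{lem}

\pf{Theorem~\ref{T1}} Suppose that the rescaled solution exists on $[0,3]$. We verify (W1)--(W4) with $N$ independent of $\eta$, $t_0$, $R$ and $U$, which contradicts Lemma~\ref{Lb}. Condition (W1) is clear, because $y\ge-v$. Since $\|v(0)\|_r\le CU^{-\alpha\gamma}$, Lemmata~\ref{Lp} and~\ref{Li} give (W2) and \eqref{tail} for every $t_0\le\bar t$. For fixed $R$ we apply Lemma~\ref{Lp}(ii) with $\theta_1$ so large that $\int_0^{\theta_1}\B_R\,d\theta\ge\frac12R^{-2/(p-1)}V(\cdot/R)$ in $B_{3R}$. As $v_t\ge\Delta v-v$, this gives (W4) for large $U$.

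It remains to obtain (W3) for a given $\eta$. Let now $\theta_1$ be independent of $R$, and put
\[
t_*:=\frac{\theta_1}K,\qquad M:=\|V\|_\infty+1,\qquad D:=(v-M)_+,\qquad e_1:=\|v(t_*)-V\|_{ul}+\int_{t_*}^{\bar t}\|\varrho\|_r .
\]
By Lemma~\ref{Lp}(i) and \eqref{tail}, $e_1$ is arbitrarily small if first $\theta_1$ and then $R$ and $U$ are large. For $t_*\le t\le t_0$,
\[
e^{-U^{-\alpha}}e^{(t-t_*)\Delta}v(t_*)\le v(t)\le e^{(t-t_*)\Delta}v(t_*)+C\int_{t_*}^te^{(t-t')\Delta}\big(M^p+v^{p-1}D+\varrho\big)\,dt' .
\]
By H\"older's inequality and the $L^{r/p}$--$L^r$ estimate in uniformly local spaces, the term with $D$ has $ul$-norm at most $CN^{p-1}t_0^{1-r_c/r}\sup\|D\|_{ul}$. We choose $t_0$ so small that this coefficient is at most $\frac12$ and that $CM^pt_0\le1$. Then $\sup\|D\|_{ul}\le Ce_1$. Consequently $|v(t_0)-V|$ is bounded by $C\sqrt{t_0}+CU^{-\alpha}$ plus a function of $ul$-norm at most $Ce_1$. We decrease $t_0$ so that $C\sqrt{t_0}\le\frac\eta4$. By (W2) and \eqref{tail}, $\|\nabla v(t_0)\|_\infty$ is bounded independently of $R$ and $U$. Hence (W3) holds once $e_1$ is small.

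For the last assertion, note that the perturbation in \eqref{seed} tends to zero in $L^s(\Omega)$ for $s<s_c$. A prescribed mass is obtained with a suitable constant $\bar u$. \qed

\pf{Theorem~\ref{T3}} By Theorem~\ref{T1} we may assume that $a=1$. Choose a compactly supported $V_*$ satisfying \eqref{V}, and a cutoff function $\zeta\in C_0^\infty(\R^n;[0,1])$ equal to one on $B_3$. In the new variables we prescribe
\[
v(\cdot,0)=V+R^{-\frac2{p-1}}\zeta(\cdot/R),\qquad u(\cdot,0)=F(v(\cdot,0))+c_UU^{-1}.
\]
For fixed $R$ the first summand of $u(\cdot,0)$ carries the original mass $O(U^{1-n\alpha/2})$, which tends to zero. So a bounded constant $c_U>0$ gives the mass $M$. Then $0\le y(\cdot,0)\le1$ for large $U$, and (W1) holds.

Suppose that the solution exists on $[0,3]$. As long as $y\le2$ and $v\le\|V\|_\infty+2$, both $u=F(v+y)$ and $\nabla v$ are bounded independently of $R$ and $U$. By \eqref{max}, this situation persists for a time independent of $R$ and $U$, during which $\|v(t)-v(0)\|_\infty\le C\sqrt t$. This gives (W3) for small $t_0$ and large $R$. Lemma~\ref{Li} gives (W2), and $v_t\ge\Delta v-v$ gives (W4). This contradicts Lemma~\ref{Lb}. \qed

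\section{Main estimates}\label{S3}
We begin in the original variables with an entropy inequality, on which Lemmata~\ref{La} and~\ref{Ls} rest. Let $s>1$, $\sigma:=p(s-1)$, $Z:=1+v^p+\rho$ and
\[
G:=\int_0^u(g(z)-v)_+^\sigma\,dz=\int_0^{\mu_+}z^\sigma f'(v+z)\,dz .
\]
Then $G\asymp\mu_+^{\sigma+1}Z^\alpha$, $\partial_uG=\mu_+^\sigma=\rho^{s-1}$ and $|\partial_vG|\le C\rho^{s-1}Z^\alpha$. Comparing $\mu$ with $1+v$ and with $1$, we find
\begin{equation}\label{G}
c\rho^s\le G\le C\rho^s+C\rho^{s-1}Z^\alpha(1+v),\qquad\rho^{s-1}Z^\alpha\le CG+C(1+v)^{p-1}.
\end{equation}
Also $G\le Cu^s$. Since $u_t=\nabla\cdot(\psi(u)\nabla\mu)$,
\[
\frac d{dt}\io G+\sigma\int_{\{\mu>0\}}\psi(u)\mu^{\sigma-1}|\nabla\mu|^2\le C\io\rho^{s-1}Z^\alpha|v_t| .
\]
For $\sigma<1$, this is obtained by approximating $\mu_+^\sigma$ by $(\mu_++\delta)^\sigma-\delta^\sigma$. Where $\mu>0$ we have $u>1$, and so $\psi(u)\ge cu^{\alpha+\bar m-1}\ge c\mu^{p\bar m-1}$. Thus the dissipation controls $\|\nabla\varphi\|_2^2$ for $\varphi:=\rho^{(s+\bar m-1)/2}$. By the inequalities of H\"older and Sobolev,
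\[
\io\rho^{s+d}\le\|\rho\|_a^{2a/n}\|\varphi\|_{2n/(n-2)}^2\le C\|\rho\|_a^{2a/n}\big(\|\nabla\varphi\|_2^2+\|\rho\|_1^{s+\bar m-1}\big).
\]
Whenever $\|\rho\|_a\le\Lambda$ we therefore have, with constants independent of $\Lambda$,
\begin{equation}\label{E}
\frac d{dt}\io G+c\Lambda^{-2a/n}\io\rho^{s+d}\le C\io\rho^{s-1}Z^\alpha|v_t|+C\Lambda^{s+\bar m-1}.
\end{equation}
As in \cite{IY}, we combine this with maximal regularity \cite{HP}. It states that a solution of the Neumann problem for $z_t=\Delta z-z+w$ which vanishes initially satisfies $\iint|z_t|^e\le C(e)\iint|w|^e$ for $1<e<\infty$, on any time interval.

\pf{Lemma~\ref{La}} For $a=1$ the claim follows from \eqref{split} and conservation of mass. Let $a>1$, and take $s=a$ and $e=a+\alpha$. We have $\io G(0)\le C_2L^a$. We argue on an interval on which $\io G\le2C_2L^a$, so that $\|\rho\|_a\le\Lambda:=C_1L$ for a suitable $C_1$. By maximal regularity, $v_t$ is the sum of a function bounded by $CAt^{-1/2}$ and a function whose $L^e$ norm in space and time is at most $C(\iint Z^e)^{1/e}$. Hence \eqref{E} and \eqref{G} give
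\[
\io G(t)+c\Lambda^{-2a/n}\iint\rho^{a+d}\le C_2L^a+C\iint Z^e+CA\iint(t')^{-1/2}\big(G+(1+v)^{p-1}\big)+C(L)T .
\]
Since $e<a+d$, the part $\rho^e$ of $Z^e$ is absorbed on the left, at the cost of $C(L)T$. All remaining terms except $C_2L^a$ tend to zero with $\eta_1$. Indeed, $|\Omega|T\le\eta_1$ and $pe\le l$, and $\iint(t')^{-1/2}(1+v)^{p-1}\le C\eta_1^{\alpha/e}$ by H\"older's inequality, because $e/a<2$. For small $\eta_1$ we obtain $\io G\le\frac32C_2L^a$, and the claim follows by continuity. \qed

\pf{Lemma~\ref{Ls}} Let $s\ge r$ and $e=s+\alpha$, and put
\[
P:=\big(\Lambda^{2a/n}/\tau\big)^{1/d},\qquad\Xi:=(\tau P^\alpha)^{-1}.
\]
Since $d>\alpha$, we have $\tau\le1$, $P\ge\Lambda$ and $\Xi\ge1$ for $\tau\le\bar\tau(\Lambda)$. Let $\zeta$ increase linearly from $0$ to $1$ on $(t-\tau,t)$, and fix $j\ge\max\{e,1+\frac{s-a}d\}$. With integrals over $\Omega\times(t-\tau,t)$, set
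\[
X:=\iint\zeta^j\rho^e,\qquad Y:=\iint\Big(v^p+\frac{1+v}\tau\Big)^e .
\]
Maximal regularity for $\zeta^{j/e}v$ gives $\iint\zeta^j|v_t|^e\le C(X+Y)$. By the inequalities of H\"older and Young,
\[
\iint\zeta^j\rho^{s-1}Z^\alpha\Big(|v_t|+\frac{1+v}{\zeta\tau}\Big)\le CX^{\frac{s-1}e}(X+Y)^{\frac{1+\alpha}e}\le C\,\Xi X+C\,\Xi^{-\frac{s-1}{1+\alpha}}Y .
\]
We multiply \eqref{E} by $\zeta^j$, integrate and use \eqref{G}. With $z:=\rho/P$ this yields
\[
\|\rho(t)\|_s^s\le\frac{P^s}\tau\iint\big(C\zeta^{j-1}z^s+C\zeta^jz^{s+\alpha}-c\zeta^jz^{s+d}\big)+C\,\Xi^{-\frac{s-1}{1+\alpha}}Y+C\tau\Lambda^{s+\bar m-1}.
\]
By the choice of $j$ and since $\alpha<d$, the integrand is at most $Cz^a$. So the first term is at most $C\Lambda^aP^{s-a}$. The same is true of the last one, which equals $C\Lambda^{s+d}P^{-d}$. From \eqref{hyp} and $s>r_c$ we get $Y\le CN^{pe}\tau^{\frac n2-\frac s\alpha}$. Let $\omega:=\frac1\alpha-\frac1d>0$. Using
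\[
\frac{s-a}d=r_c+\frac{s-r_c}d,\qquad\frac s\alpha-\frac n2=r_c+\frac{s-r_c}\alpha,
\]
we arrive at
\[
\|\rho(t)\|_s^s\le\tau^{\frac n2-\frac s\alpha}\Big(C\Lambda^{a+\frac{2a(s-a)}{nd}}\,\tau^{\omega(s-r_c)}+C(s,\Lambda)N^{pe}\,\tau^{\omega\frac{\alpha(s-1)}{1+\alpha}}\Big).
\]
For $s=r$ and small $\tau$, the first summand dominates, by \eqref{r}. This gives \eqref{sa} for $\rho$. With $\kappa:=\omega(r-r_c)/r$, both powers of $\tau$ in the bracket have exponent at least $\kappa s$. This gives \eqref{sb} for $\rho$. Finally, $\rho$ may be replaced by $1+\rho$, because the exponents of $\tau$ in \eqref{sa} and \eqref{sb} are at most $-\vartheta$. \qed

\pf{Lemma~\ref{Lh}} With $x=\ln(1+s)$,
\[
\Gamma'(s)=\frac{\sinh((m-1)x/2)}{\sinh(x/2)}\,e^{(m/2-q)x}.
\]
The logarithmic derivative of the quotient is at most $\frac12(m-2)_+$. Since $q\ge\max\{\frac m2,m-1\}$, the function $\Gamma$ is concave. So $F$ is convex, and $H_k$ is a convex function of $(u,v)$. Its gradient is locally Lipschitz for $u>0$. With $E:=\{z\in(k,2k):z<-y\}$, it is given by
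\[
\partial_uH_k=-\frac{|E|}k,\qquad\partial_vH_k=\frac1k\int_EF'(v-z)\,dz\ge0 .
\]
The first equation of \eqref{0} can be written as $u_t=\Delta u+\nabla\cdot(\psi(u)\nabla y)$. By convexity, $\io(\partial_uH_k\Delta u+\partial_vH_k\Delta v)\le0$. The term $\nabla\cdot(\psi\nabla y)$ produces the dissipation in \eqref{hole}. Where $E$ is not empty we have $u<F(v-k)$, and so $\partial_vH_k\,(u-v)\le(FF')(v-k)$. Now \eqref{hole} follows from \eqref{asy}.

Next, we compute
\[
y_t=\Delta y+\Gamma'(u)\nabla\cdot(\psi(u)\nabla y)-\Gamma''(u)|\nabla u|^2+v-u .
\]
At a maximum point, $\nabla y=0$ and $\Delta y\le0$. This holds on $\partial\Omega$ too, since $\partial_\nu y=0$. In particular $\Gamma'(u)\nabla u=\nabla v$ there. As $|\Gamma''|/(\Gamma')^2\le C/\Gamma$ and $\Gamma(u)\ge y$, we obtain \eqref{max}. \qed

\pf{Lemma~\ref{Lstep}} In this proof, $O(\cdot)$ and $o(\cdot)$ refer to $b\to0$ for fixed $h$, uniformly in $S$, $\delta$, the data and the domain. The constants $C$ do not depend on $h$. A function $\Phi(z)$ solves the equation for $\hat v$ if and only if
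\begin{equation}\label{z}
z_\sigma=b\Big(\Delta z-\frac{|\nabla z|^2}{\alpha z}\Big)-1 .
\end{equation}
Given a small $\eps>0$, choose a smooth $\tilde Q$ between $\bar Q-2\eps$ and $\bar Q-\eps$ which is constant outside $B_2$. For small $b$, the function $\Phi(1+\tilde Q-(1+\eps)\sigma)$ is a supersolution lying above the data. Hence $\hat v$ exists for $\sigma\le1-h$, and
\begin{equation}\label{up}
\hat v\le\Phi(1-\sigma+\bar Q)+o(1).
\end{equation}
This implies \eqref{st1}.

Let $Q:=\xi\cdot S\xi$. We solve \eqref{z} up to an error $O(b^3)$ by $z=1-\sigma+Q+bz_1+b^2z_2$, where $z_1$ and $z_2$ vanish at $\sigma=0$. They are obtained by integration in $\sigma$, they are even in $\xi$, and they are bounded together with all their derivatives. Explicitly,
\[
z_1=2\sigma\operatorname{tr}S-\frac4\alpha|S\xi|^2\ln\frac{1+Q}{1-\sigma+Q}.
\]
Put $W:=\Phi(z)$ and $E:=(1-\sigma)^{1/\alpha}(\hat v-W)$. Since $pc_*\Phi(z)^{p-1}=1/(\alpha z)$, estimate \eqref{up} shows that
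\[
E_\sigma=b\Delta E+\mathfrak aE+O(b^3),\qquad\mathfrak a:=c_*\frac{\hat v^p-W^p}{\hat v-W}-\frac1{\alpha(1-\sigma)}\le o(1).
\]
We have $b\Delta\omega_b\le3(n+1)\omega_b$ and $b^3=o(\delta b^{3/2})$. For $|\xi|\ge1/b$ we have $|E|\le\delta\omega_b$, because $E=O(1)$. Comparison with $e^{C\sigma}\delta\omega_b$ in $B_{1/b}$ therefore gives $|E|\le C\delta\omega_b$ everywhere.

In particular, $\mathfrak a=o(1)$ for $|\xi|\le2\sqrt b$. So on $B_2\times[0,1-h]$, the function $E(\sqrt b\,\cdot,\cdot)/(\delta b^{3/2})$ differs by $o(1)$ from a solution of the heat equation which is bounded by $C$. We apply interior estimates to that solution at time $1-h$. They give a quadratic polynomial $\Pi$ with $|D^i\Pi(0)|\le C\delta b^{(3-i)/2}$ for $i\le2$ and
\begin{equation}\label{Pi}
|E(\xi,1-h)-\Pi(\xi)|\le C\delta|\xi|^3+o(\delta b^{3/2})
\end{equation}
for $|\xi|\le\sqrt b$. For $|\xi|\ge\sqrt b$, this follows directly from the bounds on $E$ and $\Pi$.

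Let $\pi$ be the second order Taylor polynomial at $0$ of $\Phi^{-1}(W(\cdot,1-h)+h^{-1/\alpha}\Pi)$. By the formula for $z_1$,
\[
\pi=h'+(\xi-\xi_*)\cdot\tilde S(\xi-\xi_*),\quad h'=h+O(b),\quad\xi_*=O(b),\quad\tilde S=S-c_hbS^2+O(\delta\sqrt b).
\]
The function $W(\cdot,1-h)+h^{-1/\alpha}\Pi-\Phi(\pi)$ vanishes at $0$ together with its first and second derivatives. Its third derivatives are $O(b+\delta\sqrt b)=o(\delta)$ on $\R^n$, since those of $W(\cdot,1-h)$ and of $\Phi(\pi)$ are that close to those of $\Phi(h+Q)$. As $b^{5/2}=o(\delta b^{3/2})$, we infer from \eqref{Pi} that
\[
|w-\Phi(\pi)|\le Ch^{-1/\alpha}\delta|\xi|^3+o(\delta b^{3/2}).
\]
Put $S':=(b/b')\tilde S$. Then $S'-I=(I-c_hbS)(S-I)+O(\delta\sqrt b)$, which gives \eqref{st2}. Since $\frac1{p-1}-\frac1\alpha=-1$, the rescaled function $w'$ in the statement satisfies
\[
|w'-\Phi(1+\xi'\cdot S'\xi')|\le C\sqrt h\,\delta\,\omega_{b'}(\xi').
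\]
For small $h$ this is the first condition for the shape $(S',b',\frac\delta2)$. Since $S'\ge\frac13I$ and $c_0\le\frac14$, it also implies the second condition for $|\xi'|\le2$, provided that $\sqrt h\,\delta_*$ is small. For $|\xi'|\ge2$, estimate \eqref{up} gives $w'\le\Phi(1+3c_0)+o(1)\le\Phi(1+c_0)$. \qed

In the rest of this section we use the rescaled variables.

\pf{Lemma~\ref{Lb}} We fix the exponents
\begin{gather*}
\beta_0:=\min\Big\{\beta_1,\ \frac{\kappa(p-1)}2,\ \frac{p-1}2,\ r_c-p,\ \frac{p(m-1)}2,\ r_c+p-1-l\Big\},\\
\beta:=\frac{\beta_0}{4(n+p+pq+r)},\qquad\iota:=\beta^3 .
\end{gather*}
Let $C_3:=C_0(2\Phi(c_0))^{p-1}$. We take $h$ admissible in Lemma~\ref{Lstep} and so small that
\begin{equation}\label{h}
e^{C_3}\le(2h)^{-\iota/(p-1)} .
\end{equation}
Then $b_0$ is chosen small, depending on $h$, $c_0$ and $\delta_*$. Suppose that a solution on $[0,3]$ satisfies (W1)--(W4), where $\eta\le b_0^3$. The remaining parameters will be fixed in the order $N_1$, $\eps_1$, $i_1$, $\eta$, $R$, $U$.

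\step{Step 1: The iteration} Put $b_i:=(b_0^{-1}+c_hi)^{-1}$ and $\delta_i:=2^{-i}\delta_*+b_i^{3/4}$. Starting from $x_0=0$, $\tau_0=1$ and $S_0=I$, we construct $x_i$, $\tau_i$ and $S_i$ recursively. We write
\[
\lambda_i:=\tau_i^{-\frac1{p-1}},\quad t_{i+1}:=t_i+(1-h)\tau_i,\quad\tilde v_i(\xi,\sigma):=\lambda_i^{-1}v\big(x_i+\sqrt{\tau_i/b_i}\,\xi,\ t_i+\tau_i\sigma\big).
\]
The aim is that $\tilde v_i(\cdot,0)$ has shape $(S_i,b_i,\delta_i)$. For $i=0$ this follows from (W3) and \eqref{V}. If it holds for some $i$, let $\hat v_i$ be the solution in Lemma~\ref{Lstep} with data $\tilde v_i(\cdot,0)$. We shall show that for $t_i\le t\le t_{i+1}$
\begin{equation}\label{boot}
|\tilde v_i-\hat v_i|\le b_i^{5/2},\qquad\|v\|_r\le N_1\lambda_i^{1-r_c/r+2\iota}.
\end{equation}
Lemma~\ref{Lstep} then gives the next shape, with $\tau_{i+1}:=h'\tau_i$, $x_{i+1}:=x_i+\sqrt{\tau_i/b_i}\,\xi_*$ and $S_{i+1}:=S'$. The lemma remains applicable. Indeed, \eqref{st2} yields
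\[
|S_i-I|\le2C_h\big(c_h^{-1}b_0^{1/4}+\delta_*b_0^{1/2}\big)\le\tfrac12 .
\]
Also $|x_j-x_i|\le2\sqrt{\tau_i}$ for $j\ge i$, and $\sqrt{\tau_i}\,b_i^{-3/2}$ is bounded, so the required balls lie in $\Omega_U$ for large $U$. If the iteration never stops, then $t_i\le3$ and $v(x_i,t_i)\ge c\lambda_i\to\infty$. This is the desired contradiction.

So let $t^*\in[t_j,t_{j+1}]$, and assume that \eqref{boot} holds on $I_i:=[t_i,\min\{t_{i+1},t^*\}]$ for all $i\le j$. By continuity, it suffices to improve both bounds on $I_j$ by a factor $\frac12$. From now on, $C$ and $c$ may depend on $h$, $b_0$ and $N$, but not on $i$, $j$, $t^*$, $\eta$, $R$, $t_0$ or $U$. The symbol $o(1)$ refers to $U\to\infty$, uniformly in $i$, $j$ and $t^*$. The sequence $\lambda_i$ grows geometrically, so any fixed power of $b_i^{-1}$ is at most $C\lambda_i^\iota$. Note also that $\tau_i^{n/2}=\lambda_i^{-r_c}$.

\step{Step 2: Bounds for $v$ and $\varrho$} Let $B^i$ be the ball of radius $\sqrt{\tau_i/b_i}$ about $x_i$. By \eqref{st1} and \eqref{boot}, on $I_i$ we have $v\le C\lambda_i$ everywhere and $v\le2\Phi(c_0)\lambda_i$ outside $B^i$. Together with (W2), this gives
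\[
\int_0^{t^*}\!\!\int v^l\le C+CN_1^r\sum_i\lambda_i^{l-r_c-(p-1)+2r\iota}\le CN_1^r .
\]
So Lemma~\ref{La} applies. For $t\in I_i$ we use \eqref{sb} with $\tau=\frac12t_0\tau_i$ and with $CN_1\lambda_i^{2\iota}$ in place of $N$. We obtain
\begin{equation}\label{rho}
\|\varrho\|_s\le o(1)\,\lambda_i^{p-\beta_0}\tau_i^{n/(2s)}\qquad\mbox{on }I_i,\quad s\in\{r,s_1\}.
\end{equation}
On $I_i$ we have $v_t-\Delta v\le C_3\tau_i^{-1}v+C\lambda_i^p\mathbf 1_{B^i}+C\varrho$. By comparison and \eqref{h}, for $t\in I_i$
\begin{equation}\label{duh}
v(t)\le C\lambda_i^\iota\Big(e^{(t-t_0)\Delta}v(t_0)+\sum_{i'\le i}\int_{I_{i'}\cap(0,t)}e^{(t-t')\Delta}\big(\lambda_{i'}^p\mathbf 1_{B^{i'}}+\varrho\big)\,dt'\Big).
\end{equation}
Taking $L^r$ norms gives $\|v\|_r\le(C+o(1))\lambda_i^{1-r_c/r+2\iota}$, with $C$ independent of $N_1$. We fix $N_1\ge2N$ so large that this improves the second bound in \eqref{boot}.

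Next we evaluate \eqref{duh} at a point $x$ with $D:=|x-x_j|>0$. By the Gaussian bound, the term with $B^{i'}$ is at most $C\lambda_{i'}\min\{1,(\tau_{i'}/(b_iD^2))^{n/2}\}$. Since $r_c>1$, the sum of these terms is at most $C(b_iD^2)^{-1/(p-1)}$. For the other terms we use (W3), \eqref{V}, and \eqref{rho} with $s=s_1$. Thus
\begin{equation}\label{vup}
v(x,t)\le C\lambda_i^{2\iota}\Big(|x-x_j|^{-\frac2{p-1}}+\eta+o(1)\lambda_i^{1-\beta_0}\Big),\qquad t\in I_i .
\end{equation}
On the other hand, the shape at time $t_i$ gives $v(\cdot,t_i)\ge c\lambda_i$ in $B_{4\sqrt{\tau_i}}(x_i)$. Since $v_t\ge\Delta v-v$ and $t^*-t_i\le2\tau_i$, we get $v\ge c\lambda_i$ in $B_{\sqrt{\tau_i}}(x_j)\times[t_i,t^*]$. This holds for every $i\le j$, and so
\begin{equation}\label{vlow}
v(x,t)\ge c\big(|x-x_j|^2+\tau_i\big)^{-\frac1{p-1}},\qquad|x-x_j|\le1,\quad t\in I_i .
\end{equation}
In the same way, (W4) gives $v\ge8k_R$ in $B_R\times[t_0,3]$, where $k_R:=cR^{-2/(p-1)}\le1$.

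\step{Step 3: The deficit of cells} Put $J_k(t):=\int_t^{t^*}\int_{\{v>k\}}v^{2p-1}$. On $I_i$,
\[
\int_{\{v>k\}}v^{2p-1}\le C\lambda_i^{r-r_c+2r\iota}\big(k^{2p-1-r}+\lambda_i^{2p-1-r}\big).
\]
We multiply by $\tau_i$ and sum the resulting geometric series. On $(0,t_0)$ we use (W2) and $r>p$. This gives
\begin{equation}\label{J}
J_k(t_i)\le C\lambda_i^{2r\iota}k^{p-r_c}\Big(\frac k{\lambda_i}\Big)^{\beta_0}\ \mbox{ if }k\le\lambda_i,\qquad J_k(0)\le Ck^{p-r_c+\beta_0}\ \mbox{ if }k\le1 .
\end{equation}

We claim that there is $c_1>0$ with the following property. Let $k\ge k_R$, let $B\subset\Omega_U$ be a ball of radius $\ell$, and let $t'<t''\le t^*$. If
\begin{equation}\label{fh}
v\ge8k\ \mbox{ in }B\qquad\mbox{and}\qquad\int H_k\le c_1k^p\ell^n\qquad\mbox{on }(t',t''),
\end{equation}
then
\begin{equation}\label{fill}
\big|\{y\le-6k\}\cap(B\times(t',t''))\big|\le CU^{1-m}\ell^2k^{-pq-1}\big(k^{p-r}\|v(t')\|_r^r+J_k(t')\big).
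\end{equation}
Indeed, at points of $B$ where $y<-3k$, convexity gives
\[
H_k\ge F(v-2k)-F(v-3k)\ge F(k)\ge ck^p .
\]
For small $c_1$, we thus have $y\ge-3k$ on at least half of $B$, at each time. At points of $B$ where $y>-6k$ we have $u\ge F(2k)$, and so $\psi_U(u)\ge ck^{pq}$. Poincar\'e's inequality for the truncation of $y$ between $-6k$ and $-3k$ gives
\[
k^2\,\big|\{y\le-6k\}\cap B\big|\le C\ell^2k^{-pq}\int_{\{-6k<y<-3k\}}\psi_U(u)|\nabla y|^2 .
\]
We integrate in time and use the rescaled form of \eqref{hole} at level $3k$, together with $H_{3k}\le Cv^p\mathbf 1_{\{v>k\}}\le Ck^{p-r}v^r$. This proves \eqref{fill}.

\step{Step 4: The peak stays filled} Let $\eps_1\in(0,1)$ be the constant chosen in Step 5. In the present step, constants may depend on it. Put
\[
k_i:=\eps_1\lambda_i^{1-\beta},\qquad\G_i:=\{y<-k_i\}\cap(\Omega_U\times I_i).
\]
Note that $v>k_i$ on $\G_i$. We show by induction that
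\begin{equation}\label{bad}
|\G_i|\le o(1)\,\tau_i^{1+n/2}\lambda_i^{-\beta_0},\qquad i\le j .
\end{equation}

First let $i>i_1$, with $i_1$ to be fixed. Let $i'<i$ be the largest index with $\lambda_{i'}\le\lambda_i^{1-\beta^2}$, and put $k:=k_{i'}$. Then
\[
k\ge c\lambda_i^{1-2\beta}\qquad\mbox{and}\qquad k_i/k\ge\lambda_i^{\beta^2(1-\beta)} .
\]
From the induction hypothesis we only use that $|\G_{i'}|\le\tau_{i'}^{1+n/2}$, so no constants accumulate. Since $H_k\le Cv^p\mathbf 1_{\{y<-k\}}$, there is a time in $I_{i'}$ at which $\int H_k\le C\lambda_{i'}^{p-r_c}$. By \eqref{hole} and \eqref{J},
\[
\int H_k\le Ck^{p-r_c}\lambda_{i'}^{2r\iota-\beta\beta_0}\qquad\mbox{on }I_i,
\]
and the exponent of $\lambda_{i'}$ is negative. Let $B$ be the ball about $x_j$ of radius $\ell:=ck^{-(p-1)/2}$, with $c$ small. Then $k^p\ell^n\asymp k^{p-r_c}$. In view of \eqref{vlow}, condition \eqref{fh} holds on $I_i$ if $i_1$ is large. Enlarging $i_1$, we also have $6k\le k_i$, and by \eqref{vup}
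\[
v\le C\lambda_i^{2\iota}\big(k+\lambda_i^{1-\beta_0}\big)\le k_i\qquad\mbox{outside }B .
\]
This fixes $i_1$, independently of $\eta$, $R$, $t_0$ and $U$. Now $\G_i\subset\{y\le-6k\}\cap(B\times I_i)$, and \eqref{fill} gives
\[
|\G_i|\le CU^{1-m}k^{-pq-r}\lambda_i^{r-r_c+2r\iota}\le CU^{1-m}\lambda_i^{-pq-r_c+\beta_0}.
\]
Since $pq=p-1+p(m-1)\ge p-1+2\beta_0$, this implies \eqref{bad}.

Now let $i\le i_1$. We choose $\eta$ small and $R$ large. Then $6k_R\le\eps_1$, and by \eqref{vup} we have $v\le\eps_1$ outside $B_R$ on $I_i$, for large $U$. By (W1), $H_{k_R}$ vanishes at $t=0$ for large $U$. So \eqref{hole} and \eqref{J} give $\int H_{k_R}\le Ck_R^{p-r_c+\beta_0}$ on $[0,t^*]$, whereas $k_R^pR^n\asymp k_R^{p-r_c}$. For large $R$, condition \eqref{fh} therefore holds with $k=k_R$ and $B=B_R$ on $(t_0,t^*)$. By \eqref{fill}, $|\G_i|=o(1)$. This is \eqref{bad} for the finitely many indices $i\le i_1$.

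\step{Step 5: Conclusion} We have
\[
\partial_\sigma\tilde v_j=b_j\Delta\tilde v_j+c_*\tilde v_j^p+\lambda_j^{-p}\mathcal R,\qquad\mathcal R:=u-U^{-\alpha}v-c_*v^p .
\]
Outside $\G_j$ we have $u\ge F(v-k_j)$. Where $\mu\le k_j$ we have $u\le f(v+k_j)$. Where $\mu>k_j$ we have $\varrho\ge k_j^p$, and so $u\le C(\lambda_j/k_j)^p\varrho$. By the rescaled form of \eqref{asy}, on $I_j$
\[
\lambda_j^{-p}|\mathcal R|\le(C\eps_1+o(1))\lambda_j^{-\beta}+C\eps_1^{-p}\lambda_j^{p\beta-p}\varrho+C\mathbf 1_{\G_j},
\]
with $C$ independent of $\eps_1$. We insert this into the Duhamel formula for $\tilde v_j-\hat v_j$. The second term contributes $o(1)\lambda_j^{p\beta-\beta_0}$ in $L^\infty$, by \eqref{rho} with $s=s_1$. The third contributes $o(1)\lambda_j^{-\beta_0/(n+2)}$, by \eqref{bad} and H\"older's inequality in space and time with exponent $n+2$. Both $\tilde v_j$ and $\hat v_j$ are bounded by $2\Phi(h)$, so Gronwall's lemma yields
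\[
|\tilde v_j-\hat v_j|\le(C\eps_1+o(1))\lambda_j^{-\beta}\le(C\eps_1+o(1))\,b_j^{5/2}.
\]
We choose $\eps_1$ with $C\eps_1\le\frac14$. For large $U$, this improves the first bound in \eqref{boot}. \qed

\pf{Lemma~\ref{Li}} Let $\N_\infty(t):=\sup_{t'\le t}(t')^{1/(p-1)}\|v(t')\|_\infty$. The Duhamel formula on $(0,t)$ and on $(\frac t2,t)$ gives
\begin{align}
\|v(t)\|_r&\le\|v(0)\|_r+C\int_0^t(t-t')^{-r_c/r}\|v\|_r^p\,dt'+C\int_0^t\|e^{(t-t')\Delta}\varrho\|_r\,dt',\label{D1}\\
t^{\frac1{p-1}}\|v(t)\|_\infty&\le Ct^\gamma\|v(t/2)\|_r+C\N_\infty(t)^p+Ct^{\frac1\alpha-\frac n{2s_1}}\sup_{(t/2,t)}\|\varrho\|_{s_1}.\label{D2}
\end{align}
As long as $\|v\|_r\le N$ and $\N_\infty\le1$, the integral $\iint v^l$ is bounded. So for large $U$, Lemma~\ref{La} applies, and so does Lemma~\ref{Ls} with $\tau=\frac t2$. This gives the second estimate in \eqref{tail}, even with a factor $o(1)$. It also gives $\|\varrho\|_a\le CK$ and $\|\varrho(t)\|_r\le CK(Kt)^{-\vartheta}$, with $C$ independent of $N$. For $t\le1/K$ we have $\varrho\le CK$ by \eqref{split}, and hence $\|\varrho\|_r\le CK$. Thus the first estimate in \eqref{tail} holds with a constant independent of $N$. Since $\vartheta>1$, \eqref{D1} and \eqref{D2} give
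\[
\|v(t)\|_r\le C+CN^pt^{1-r_c/r},\qquad\N_\infty(t)\le CNt^\gamma+C\N_\infty(t)^p+o(1).
\]
We choose $N$ large and then $\bar t$ small. Since $\N_\infty(0+)=0$, the claim follows by continuity. \qed

\pf{Lemma~\ref{Lp}} Here $C$ may depend on $\theta_1$, but not on $R$ or $U$. Let $M_1:=\|w_0\|_\infty+1$. As long as $u\le2M_1K$ and $t\le\theta_1/K$, the Duhamel formula gives $v\le C$ and $|\nabla v|^2\le CK$. By \eqref{max} we then have $y\le\Gamma(M_1K)+C$, and so $\Gamma(u)\le\Gamma(M_1K)+C$. For large $U$ the right-hand side is less than $\Gamma(2M_1K)$. This proves the first claim.

Put $\theta:=Kt$, $w:=u/K$ and $z:=K^{-1/p}v$. Then
\[
w_\theta=\nabla\cdot\big(\phi_{UK}(w)\nabla w-\psi_{UK}(w)\nabla z\big),\qquad z_\theta=K^{-1}(\Delta z-U^{-\alpha}z)+K^{-1/p}w .
\]
Define $E$ by $E''=1/\phi_{UK}$ and $E(0)=E'(0)=0$. Since $1<m<2$, for $w\le2M_1$ we have
\[
cw^2\le E(w)\le Cw^{3-m},\qquad E'(w)\phi_{UK}(w)\le Cw,\qquad\psi_{UK}(w)\le C\phi_{UK}(w).
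\]
Let $\chi(x):=e^{-|x-\xi|}$ with $\xi\in\R^n$. We test the first equation by $\chi E'(w)$ and the gradient of the second by $\chi\nabla z$. The boundary terms vanish, and we obtain
\begin{align*}
\frac d{d\theta}\int\chi E(w)+\frac12\int\chi|\nabla w|^2&\le C\int\chi\big(E(w)+|\nabla z|^2\big),\\
\frac d{d\theta}\int\chi|\nabla z|^2&\le2\int\chi|\nabla z|^2+K^{-2/p}\int\chi|\nabla w|^2 .
\end{align*}
As $U\to\infty$, we have $w(\cdot,0)-w_0\to0$ and $\nabla z(\cdot,0)\to0$ uniformly. By Gronwall's lemma, uniformly in $\xi$ and $R$,
\begin{equation}\label{loc}
\sup_{\theta\le\theta_1}\int\chi w^2+\int_0^{\theta_1}\!\!\int\chi|\nabla w|^2\le C\int\chi w_0+o(1),\qquad\sup_{\theta\le\theta_1}\int\chi|\nabla z|^2=o(1).
\end{equation}
By the Aubin-Lions lemma, every sequence of such functions $w$ with $U\to\infty$ has a subsequence converging in $L^2_{loc}(\R^n\times[0,\theta_1])$. The limit is a bounded nonnegative weak solution of $w_\theta=\nabla\cdot(w^{m-1}\nabla w)$. Such solutions are determined by their initial data and obey the comparison principle \cite{Va}.

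For fixed $R$, the limit has data $w_0$, so it lies above $\B_R$. If $R\to\infty$ as well, then $w_0\to\B(\cdot,0)$ uniformly, and the limit is $\B$. In that case \eqref{loc} also shows that $w$ is uniformly small in $L^2(B_1(\xi)\cap\Omega_U)$ for large $|\xi|$. As $w$ is bounded, $\int_0^{\theta_1}\|w-\B\|_{ul}\,d\theta\to0$. Both (i) and (ii) now follow from
\[
v(\theta_1/K)=\int_0^{\theta_1}e^{\frac{\theta_1-\theta}K(\Delta-U^{-\alpha})}w(\theta)\,d\theta+O(U^{-1/p}).
\]
\qed

\section{Global boundedness}\label{S4}
In this section we prove Theorem~\ref{T2}. We return to the original variables and do not assume \eqref{H2}. Let $\|\cdot\|_X$ be the norm of $L^\infty(\Omega)$ if $a=1$, and that of $W^{1,\infty}(\Omega)$ if $a>1$. The main step is a smoothing estimate which does not depend on how concentrated $u_0$ is.

\begin{lem}\label{Lg}
There is $L>0$ such that for every $A>0$ one can find $T\in(0,1)$ and constants $C_s$ with the following property. If $\|u_0\|_a\le L$ and $\|v_0\|_X\le A$, then $\tm>T$ and
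\[
\|u(t)\|_s\le C_s\qquad\mbox{for all }t\in[T/4,T]\mbox{ and }s<\infty .
\]
\end{lem}

\noindent{\sc Proof.} The function
\[
\N(t):=\sup_{t'\le t}\Big((t')^\gamma\|v(t')\|_r+(t')^{\frac1{p-1}}\|v(t')\|_\infty\Big)
\]
is continuous, and $\N(0+)=0$. Let $t\le T$ be a time in $(0,\tm)$ with $\N(t)\le1$. Then $\io v^l(t')\le(t')^{-(l-r_c)/(p-1)}$ for $t'\le t$, which is integrable at $0$. So if $T=T(A,L)$ is small, Lemma~\ref{La} gives $\|\rho\|_a\le\Lambda:=C_1L$. Moreover, Lemma~\ref{Ls} applies at each time $t'\le t$, with $\tau=t'/2$ and $N=1$.

We use the bound in $L^a$ before the time $t_*:=\frac12t^{nd/(2a)}\le\frac t2$, and \eqref{sa} after it. This gives
\[
\int_0^t\|e^{(t-t')\Delta}\rho\|_r\,dt'\le C\Lambda\,t_*\,t^{-\frac n2(\frac1a-\frac1r)}+C\Lambda^{\kappa'}t_*^{1-\vartheta}\le C(\Lambda+\Lambda^{\kappa'})\,t^{-\gamma}.
\]
The last inequality holds because $\frac{n(1-d)}{2a}=\frac1{p-1}$. This identity is the reason for the value \eqref{sc}. Estimates \eqref{D1} and \eqref{D2} hold in the original variables with $\varrho=1+\rho$. Using $p\gamma<1$ and \eqref{sb}, we deduce from them that
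\[
\N(t)\le C\N(t)^p+C(\Lambda+\Lambda^{\kappa'})+C(A,L)\,(T^\gamma+T^\kappa),
\]
where $C$ is independent of $A$ and $L$. We choose first $L$ and then $T$ small. By continuity, $\N\le\frac12$ on $(0,T]\cap(0,\tm)$. Now \eqref{split} and \eqref{sb} bound $u$ in every $L^s(\Omega)$, uniformly away from $t=0$. In particular $\tm>T$. \qed

\pf{Theorem~\ref{T2}} Choose $A'$ such that $\|e^{t(\Delta-1)}v_0\|_X\le A'-1$ for all $t\ge0$ whenever $\|v_0\|_X\le A$. Let $L$, $T$ and $C_s$ be given by Lemma~\ref{Lg} for $A'$. We claim that, if $\delta$ is small, then for each $t_j:=jT/2$, $j\ge0$,
\begin{equation}\label{ind}
t_j<\tm,\qquad\|u(t_j)\|_a\le L,\qquad\|v(t_j)\|_X\le A' .
\end{equation}
This is clear for $j=0$. If it holds for some $j$, then Lemma~\ref{Lg} gives $\tm>t_j+T$ and $\|u\|_s\le C_s$ on $[t_j+\frac T4,t_j+T]$. The mass is at most $C\delta$ at all times. By interpolation, $\|u\|_{s_1}\le C\delta^{\theta}$ on that interval, with $C$ and $\theta>0$ independent of $j$. In the Duhamel formula on $(0,t_{j+1})$, we use this bound during the last $\frac T4$ units of time, and the bound on the mass before. We obtain
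\[
\|u(t_{j+1})\|_a\le C\delta^\theta,\qquad\|v(t_{j+1})\|_X\le A'-1+C(T)\delta+C\delta^\theta .
\]
For small $\delta$ this is \eqref{ind} for $j+1$. Hence $\tm=\infty$, and $\|u(t)\|_s\le C_s$ for all $t\ge\frac T4$ and $s<\infty$. By the criterion recalled in the introduction, $u$ is bounded, and therefore so is $v$. \qed

\end{document}
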